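\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,parskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\tO}{\widetilde{O}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Neighbor steps]{Neighbor steps between genus 1 fibrations on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a K3 surface of Picard number at least $13$, any two jacobian genus~$1$ fibrations are connected, up to an automorphism, by $2$-neighbor steps. The number of steps is at most logarithmic in the discriminant of the N\'eron--Severi lattice. Supersingular surfaces in characteristic~$2$ are treated separately, and Artin invariant~$9$ is a true exception. The bound $13$ is sharp: for each Picard number from $3$ to $12$, steps of bounded degree do not suffice. From Picard number $14$ on, the neighbor graphs have a uniform spectral gap.
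\end{abstract}

\maketitle

\section{Introduction}

The genus~$1$ fibrations on a K3 surface $X$ can be classified by lattice theory \cite{Nishi}, \cite{BKW}, \cite{FV}. Such a classification gives no equations. To obtain them, one starts from a known fibration with fiber class $F$ and computes the pencil of another fiber class $F'$. This is called an \emph{$n$-neighbor step}, or a step of degree $n$, if $F\cdot F'=n$. The smallest possible degree is $2$. In that case the new fibration appears as a double cover of the line, and the passage to a Weierstrass form is classical \cite{EK}, \cite{Kumar}, \cite{BE}.

Complete lists of equations have been found for several individual surfaces and families. Kuwata and Shioda treated Kummer surfaces of product type \cite{KS}, and Kumar the generic jacobian Kummer surface \cite{Kumar}. Elkies and Sch\"utt connected the $18$ fibrations on the supersingular K3 surface of Artin invariant~$1$ in characteristic~$2$ \cite{ES}, and Sengupta gave equations for the $52$ fibrations in characteristic~$3$ \cite{Sen}. Elkies and Kumar used steps of degree $2$ and $3$ to compute Hilbert modular surfaces \cite{EK}.

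These computations raise the questions whether steps of small degree always suffice, and how many are needed. We answer both. Throughout, the ground field is algebraically closed, $\rho$ is the Picard number of $X$, and $d=|\operatorname{disc}\NS(X)|$. A genus~$1$ fibration may be elliptic or quasi-elliptic. We identify it with its fiber class, and call it jacobian if it has a section.

\begin{Theorem}
\label{thm}
There is an absolute constant $C$ with the following property. Let $X$ be a K3 surface with $\rho\geq 13$ which is not supersingular of characteristic~$2$. For any two jacobian genus~$1$ fibrations $F,F'$ on $X$, there are an automorphism $\alpha$ of $X$ and jacobian genus~$1$ fibrations
\[
F=F_0,\ F_1,\ \dots,\ F_r=\alpha^*F'
\]
such that $F_i\cdot F_{i+1}=2$ for all $i$, and $r\leq C\log(2d)$.
\end{Theorem}

The logarithm cannot be improved (Remark \ref{rem:log}). Neither can the bound on $\rho$, even if one allows larger degrees and fibrations without section.

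\begin{Theorem}
\label{thm:sharp}
Let $3\leq\rho\leq 12$ and $D\geq 2$. There is a complex K3 surface of Picard number $\rho$ with jacobian fibrations $F,F'$ such that no chain of genus~$1$ fibrations with steps of degree at most $D$ leads from $F$ to an image of $F'$ under an automorphism.
\end{Theorem}

Elkies observed that neighbor steps correspond to Kneser's neighbors of definite lattices \cite{Kneser}; see \cite[\S2]{BE}. Kneser's theorem then shows that, for a prime $\ell\nmid d$, steps of degree $\ell$ reach all frames in a spinor genus. This is the closest earlier result. For neighbors at large primes, see also Chenevier's equidistribution theorem \cite{Ch}. Theorem \ref{thm} requires three further things. The prime $2$ may divide $d$ to any power. A frame usually belongs to many inequivalent fibrations \cite{BKW}, \cite{FV}, and all of them have to be reached. Finally, the number of steps has to be bounded uniformly in $X$.

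We keep track of the fibrations by marking their frames (Sections \ref{s:frames} and \ref{s:steps}). The number $13$ enters in Section \ref{s:local}, through the local structure of the frames. Section \ref{s:approx} describes the marked frames by strong approximation, as in Kneser's method. In Section \ref{s:gap} we prove a uniform spectral gap (Theorem \ref{thm:gap}), and in Section \ref{s:proof} we deduce Theorem \ref{thm}. Theorem \ref{thm:sharp} is proven in Section \ref{s:sharp}. The paper ends with the supersingular surfaces in characteristic~$2$.

Two limits should be stated. We do not control the automorphism $\alpha$. We also say nothing about supersingular surfaces of Artin invariant $10$. They have no jacobian fibration, and in odd characteristic they form the case of Artin's unirationality conjecture left open by Zou \cite{Zou}.

\section{Genus one fibrations and marked frames}
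\label{s:frames}

All lattices are even. We write $q(x)=x^2/2$ and $L_p=L\otimes\Z_p$, and $U$ denotes the hyperbolic plane. The discriminant group of $L$ is $A_L=L^\vee/L$, and $\tO(L)$ is the group of isometries acting trivially on $A_L$. If $L$ is a $\Z_p$-lattice and $x\in L$ has $q(x)\in\Z_p^\times$, then the reflection
\[
s_x(y)=y-\frac{x\cdot y}{q(x)}\,x
\]
lies in $\tO(L)$. This holds for $p=2$ as well.

Let $N=\NS(X)$, and let $\FF$ be the set of classes $F\in N$ of positive degree with $F^2=0$ and $F\cdot N=\Z$. The nef elements of $\FF$ are exactly the jacobian genus~$1$ fibrations \cite{PSS}, \cite{RS}. The nef cone is a fundamental domain for the Weyl group $W$, so each $F\in\FF$ has a unique nef $W$-translate $F^\flat$.

\begin{Lemma}
\label{lem:nef}
If $F,F'\in\FF$ and $F\cdot F'=2$, then $F^\flat=F'^\flat$ or $F^\flat\cdot F'^\flat=2$.
\end{Lemma}

\begin{proof}
Applying an element of $W$ to both classes, we may assume that $F$ is nef. We reach $F'^\flat$ by successively reflecting in $(-2)$-curves $R$ with $F'\cdot R<0$. Each reflection changes $F\cdot F'$ by $(F'\cdot R)(F\cdot R)\leq 0$. Thus $F\cdot F'^\flat\leq 2$.

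The value $0$ forces $F=F'^\flat$. If the value were $1$, then $F-F'^\flat$ would have square $-2$, so it or its negative would be effective. But $(F-F'^\flat)\cdot F=(F'^\flat-F)\cdot F'^\flat=-1$, which contradicts nefness.
\end{proof}

Let $\Gamma\subset\tO(N)$ be the subgroup preserving the positive cone. It contains $W$. We use the Torelli theorem in the following form.

\begin{Theorem}[Torelli]
\label{thm:torelli}
Suppose that $X$ is not supersingular of characteristic~$2$. Then every element of $\Gamma$ preserving the nef cone is induced by an automorphism of $X$.
\end{Theorem}

In characteristic zero this is \cite{PSS}. For supersingular surfaces it is due to Ogus \cite{Ogus} in characteristic at least $5$, and to Bragg and Lieblich \cite{BL} in characteristic $3$. Any other K3 surface in positive characteristic has finite height, so it lifts to characteristic zero with its whole Picard group \cite[Cor.~4.2]{LM}. The two ample cones agree, being the same Weyl chamber. Hence the automorphisms of the lift specialize by \cite{MM}.

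Since $\Gamma$ is the semidirect product of $W$ and the stabilizer of the nef cone, we obtain for $F,F'\in\FF$:
\begin{equation}
\label{eq:aut}
F\in\Gamma F'\ \Longrightarrow\ F^\flat=\alpha^*F'^\flat\ \text{ for some }\alpha\in\operatorname{Aut}(X).
\end{equation}

The \emph{frame} of $F\in\FF$ is the negative definite lattice $M_F=F^\perp/\Z F$ of rank $n=\rho-2$. Choose an isotropic $F^*\in N$ with $F\cdot F^*=1$. Then
\[
N=\langle F,F^*\rangle\oplus M,\qquad M\cong M_F .
\]
The dual lattice is $M_F^\vee=(F^\perp\cap N^\vee)/\Z F$. The inclusion into $N^\vee$ thus induces an isomorphism $A_{M_F}\cong A_N$ which does not depend on $F^*$.

A \emph{marked lattice} is a lattice $L$ with an isomorphism of discriminant forms $A_L\cong A_N$. Isomorphisms of marked lattices have to respect the markings. By the above, every frame is marked.

\begin{Lemma}
\label{lem:marked}
If $F,F'\in\FF$ have isomorphic marked frames, then $F\in\Gamma F'$.
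\end{Lemma}

\begin{proof}
Extend the isomorphism of the frames to $N$ by $F'\mapsto F$ and $F'^*\mapsto F^*$. The resulting isometry preserves the positive cone and acts trivially on $A_N$.
\end{proof}

\section{Neighbor steps}
\label{s:steps}

Let $L$ be a lattice, and let $v\in L$ satisfy $v^2\equiv 0\bmod 8$ and $v\cdot L\not\subset 2\Z$. The corresponding \emph{neighbor} of $L$ is
\[
L^v=\{x\in L:\ x\cdot v\in 2\Z\}+\Z\,\frac v2 .
\]
We make no assumption on the discriminant of $L$. The lattices $L$ and $L^v$ agree at all odd primes. To compare them at $2$, take $y\in L$ with $v\cdot y$ odd. By Hensel's lemma there is $c\in\Z_2$ such that $e=v+4cy$ is isotropic. Complete $e$ to a hyperbolic pair $e,f$ in $L_2$. Then
\begin{equation}
\label{eq:nb}
L_2=\langle e,f\rangle\oplus L',\qquad (L^v)_2=\langle e/2,\,2f\rangle\oplus L'.
\end{equation}
Conversely, every hyperbolic pair in $L_2$ defines a neighbor in this way, and the neighbor depends only on $e$.

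By \eqref{eq:nb}, the group $(L^\vee\cap (L^v)^\vee)/(L\cap L^v)$ maps isomorphically onto both $A_L$ and $A_{L^v}$. Hence a neighbor of a marked lattice is marked. At $2$, this identification of discriminant groups is induced by the isometry
\begin{equation}
\label{eq:a}
a:\quad e\mapsto e/2,\qquad f\mapsto 2f,\qquad a|_{L'}=\mathrm{id}.
\end{equation}

The next lemma is \cite[\S2.1]{BE}, with the marking added and the assumption on the discriminant removed.

\begin{Lemma}
\label{lem:step}
Let $F\in\FF$. Every neighbor of $M_F$ is isomorphic, as a marked lattice, to $M_{F'}$ for some $F'\in\FF$ with $F\cdot F'=2$.
\end{Lemma}

\begin{proof}
Write $N=\langle F,F^*\rangle\oplus M$ and let $M^v$ be the neighbor. Put
\[
F'=2F^*+v-\frac{v^2}{4}F .
\]
Then $F'^2=0$ and $F\cdot F'=2$. Since $F'\cdot M$ contains an odd integer, $F'$ lies in $\FF$. The map
\[
\varphi(x)=x-\frac{x\cdot v}{2}F
\]
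embeds $M\otimes\Q$ isometrically into $F'^\perp\otimes\Q$. If $x\in M$ and $x\cdot v$ is even, then $\varphi(x)\in N$. Moreover
\[
\varphi(v/2)-\tfrac12F'=-F^*-\frac{v^2}{8}F\in N .
\]
So $\varphi$ induces an embedding $M^v\to M_{F'}$. It is onto because the discriminants agree. For $x\in M^\vee\cap(M^v)^\vee$ we have $x\cdot v/2\in\Z$, so $\varphi(x)\equiv x\bmod N$. Thus the markings correspond.
\end{proof}

\section{Local structure of the frames}
\label{s:local}

We need Witt's theorem in a form which controls the discriminant group.

\begin{Lemma}
\label{lem:witt}
Let $L$ be a $\Z_p$-lattice, and let $e,e'\in L$ be isotropic with $e\cdot L=e'\cdot L=\Z_p$. Then $e'\in\tO(L)\,e$.
\end{Lemma}

\begin{proof}
If $e\cdot e'$ is a unit, use the reflection in $e-e'$. Otherwise write $L=\langle e,f\rangle\oplus L'$ with a hyperbolic pair $e,f$. For $m\in L'$, the vector $h=f+m-q(m)e$ is isotropic, and
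\[
h\cdot e=1,\qquad h\cdot e'\equiv f\cdot e'+m\cdot e' \bmod p .
\]
Since $e'\cdot L=\Z_p$, we can choose $m$ so that $h\cdot e'$ is a unit. Now apply the first case twice.
\end{proof}

Taking $L=N_p$, we see that all marked frames of $X$ are isomorphic over $\Z_p$, for every $p$.

We call a negative definite lattice $M$ of rank $11\leq n\leq 20$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $M_p$ has a unimodular summand of rank at least $2$ for each odd $p$, and
\item $M_2$ has a summand $U$.
\end{enumerate}
In that case $q$ takes every unit value on every $M_p$. Hence $\tO(M_p)$ contains reflections of every unit spinor norm.

\begin{Proposition}
\label{prop:local}
Let $X$ be as in Theorem \ref{thm}, and let $M$ be a frame of $X$. Then $M$ is admissible. If $\rho\geq 14$, then $M_2$ has a summand $U\oplus U$.
\end{Proposition}

\begin{proof}
Suppose first that $X$ is supersingular of odd characteristic $p$ and Artin invariant $\sigma$. Then $M$ has rank $20$ and $A_M\cong(\Z/p\Z)^{2\sigma}$. We have $\sigma\leq 9$, for otherwise $M(1/p)$ would be even, unimodular and definite of rank $20$. So $M_p$ has a unimodular summand of rank $20-2\sigma\geq 2$. At all other primes $M$ is unimodular, and the claims follow.

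In the remaining cases $N$ is the N\'eron--Severi lattice of a complex K3 surface, by \cite[Cor.~4.2]{LM}. So $M$ embeds primitively into $U^2\oplus E_8^2$. For every $p$, the space $M/pM$ is therefore a subspace of a split quadratic space of dimension $20$ over $\F_p$.

We claim that a subspace $Y$ of dimension $n>m$ in a split quadratic space of dimension $2m$ contains $n-m$ mutually orthogonal hyperbolic planes. The set
\[
Y_0=\{x\in Y:\ q(x)=0,\ x\cdot Y=0\}
\]
is a totally singular subspace. As the ambient space is split, it contains a totally singular subspace $I$ of dimension $m$ with $I\cap Y_0=0$. Since $n>m$, there is a non-zero $e\in I\cap Y$. This vector is singular and pairs non-trivially with $Y$, so it lies in a hyperbolic plane $H\subset Y$. Now $Y\cap H^\perp$ has dimension $n-2$ in the split space $H^\perp$ of dimension $2m-2$. The claim follows by induction.

Thus $M/pM$ contains $n-10=\rho-12$ orthogonal hyperbolic planes. By Hensel's lemma, $U^{\rho-12}$ is a summand of $M_p$.
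\end{proof}

\section{Strong approximation}
\label{s:approx}

Let $M$ be an admissible lattice and $V=M\otimes\Q$. Markings now take values in $A_M$. Put
\[
K_p=\tO(M_p),\qquad K=K_2,\qquad G=O(V_2),
\]
\[
\Lambda=\{\gamma\in O(V):\ \gamma\in K_p\text{ for all odd }p\}.
\]
We write $\theta$ for the spinor norm, and $O'$ for the group of rotations of spinor norm~$1$.

For $g\in G$, let $M(g)\subset V$ be the lattice with completion $M_p$ at each odd $p$ and $gM_2$ at $2$. We mark it by the identity at the odd primes and by $g^{-1}$ at $2$. Then $M(g)$ and $M(g')$ are isomorphic marked lattices if and only if $\Lambda gK=\Lambda g'K$. So their isomorphism classes form the set
\[
\XX=\Lambda\backslash G/K .
\]

Fix a decomposition $M_2=\langle e,f\rangle\oplus M'$, and define $a\in G$ by \eqref{eq:a}. By \eqref{eq:nb} and Lemma \ref{lem:witt}, the marked neighbors of $M(g)$ are exactly the lattices
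\begin{equation}
\label{eq:hecke}
M(gka),\qquad k\in K .
\end{equation}
The reflection interchanging $e$ and $f$ lies in $K$ and conjugates $a$ to $a^{-1}$.

\begin{Proposition}
\label{prop:approx}
\begin{enumerate}[(i)]
\item Let $L$ be a negative definite marked lattice which is isomorphic to $M$, with its marking, over every $\Z_p$. Then $L\cong M(g)$ for some $g\in G$.
\item We have $G=\Lambda\,O'(V_2)\,K$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use two standard facts. First, every positive rational number is the spinor norm of a rotation of $V$ \cite[101:8]{OM}. The second is strong approximation \cite[104:4]{OM}, which applies because $V_2$ is isotropic. It says that, given $\varphi_p\in O'(V_p)$ for the odd primes $p$, with $\varphi_p\in K_p$ for almost all $p$, there is $\gamma\in O'(V)$ with $\gamma^{-1}\varphi_p\in K_p$ for all odd $p$.

Each $K_p$ contains reflections of every unit spinor norm. So the same conclusion holds for $\varphi_p\in O(V_p)$ whose spinor norms have even valuation.

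(i) By the Hasse--Minkowski theorem we may assume that $L\subset V$. Choose marked isometries $\varphi_p:M_p\to L_p$, equal to the identity for almost all $p$. After applying a rational rotation of suitable spinor norm to $L$, each $\theta(\varphi_p)$ with $p$ odd has even valuation. With $\gamma$ as above, we find $\gamma^{-1}L=M(\gamma^{-1}\varphi_2)$ as marked lattices.

(ii) Take a rotation $\varphi$ of $V$ with $\theta(\varphi)=2$, and apply the above with $\varphi_p=\varphi$. We obtain an element $\gamma^{-1}\varphi\in\Lambda$ of spinor norm $2$. The determinant and the spinor norm embed $G/O'(V_2)$ into $\{\pm1\}\times\Q_2^\times/\Q_2^{\times2}$. This abelian group is generated by the images of $K$ and of $\gamma^{-1}\varphi$.
\end{proof}

We record a rough bound. By Minkowski reduction, a definite lattice of rank at most $20$ and discriminant $\pm d$ has a Gram matrix with entries $O(d)$. It has at most $d^{20}$ markings. Hence $|\XX|\leq(2d)^{c_1}$, where $d=|A_M|$. Here and below, the $c_i$ are absolute constants.

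The group $\Lambda\cap gKg^{-1}$ is the automorphism group of the marked lattice $M(g)$. As a finite subgroup of $\GL_{20}(\Z)$, it has bounded order. So $\Lambda$ is discrete and cocompact in $G$. Let $\pi$ be the invariant probability measure on $\Lambda\backslash G$. It gives the point $M(g)$ of $\XX$ a mass proportional to $1/|\Lambda\cap gKg^{-1}|$. Consequently
\begin{equation}
\label{eq:mass}
\pi(x)\geq(2d)^{-c_2}\qquad\text{for all }x\in\XX .
\end{equation}

\section{A uniform spectral gap}
\label{s:gap}

Let $T$ be the operator on $L^2(\XX,\pi)$ which averages a function over all neighbors. By \eqref{eq:hecke},
\[
(T\xi)(g)=\int_K\xi(gka)\,dk .
\]
Since $a^{-1}\in KaK$, this operator is self-adjoint.

\begin{Theorem}
\label{thm:gap}
Let $M$ be admissible, and suppose that $M_2$ has a summand $U\oplus U$. Then $T$ has norm at most $2\sqrt2/3<1$ on the functions of mean zero.
\end{Theorem}

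The method goes back to Kazhdan; compare \cite{HT} and \cite{Oh}. It suits our situation because it uses only a copy of $\GL_2(\Z_2)$ inside $K$. So $K$ may be arbitrarily far from a maximal compact subgroup.

For an isotropic vector $w$ and $x\in w^\perp$, recall the Eichler transformation
\[
E(w,x)(y)=y+(y\cdot w)x-(y\cdot x)w-q(x)(y\cdot w)w .
\]
It lies in $O'(V_2)$ and is additive in $x$. We have $E(cw,x)=E(w,cx)$ for scalars $c$, and $gE(w,x)g^{-1}=E(gw,gx)$ for $g\in G$.

\begin{proof}
By Lemma \ref{lem:witt} we may write $M_2=\langle e,f\rangle\oplus\langle e',f'\rangle\oplus M''$ with two hyperbolic pairs. Embed $\GL_2(\Q_2)$ into $G$ by letting it act naturally on $\Q_2e+\Q_2e'$, dually on $\Q_2f+\Q_2f'$, and trivially on $M''$. Then $\GL_2(\Z_2)\subset K$ and $a=\operatorname{diag}(1/2,1)$.

As $M''$ has rank at least $7$, it contains an isotropic vector $w\neq0$. The group
\[
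A=\{E(w,x):\ x\in\Q_2e+\Q_2e'\}\cong\Q_2^2
\]
is normalized by $\GL_2(\Q_2)$, which acts on it in the standard way.

Let $G$ act on $L^2(\Lambda\backslash G)$ by right translation. Let $\xi$ be a $K$-invariant unit vector of mean zero. Since $\langle T\xi,\xi\rangle=\langle a\xi,\xi\rangle$, it suffices to bound the latter.

The group $O'(V_2)$ is the image of the almost simple, simply connected group $\operatorname{Spin}(V_2)$. By the Howe--Moore theorem \cite{HM}, the matrix coefficients of a unitary representation of $O'(V_2)$ without invariant vectors vanish at infinity. As $A$ is closed and not compact, every $A$-invariant vector is thus $O'(V_2)$-invariant. The projection onto these vectors commutes with $K$, because $O'(V_2)$ is normal in $G$. So the projection of $\xi$ is constant by Proposition \ref{prop:approx}(ii), and hence zero.

Let $P$ be the projection-valued measure on $\widehat A\cong\Q_2^2$ which describes the action of $A$. Put $\mu(B)=\|P(B)\xi\|^2$. We have just shown that $\mu(\{0\})=0$. Moreover $gP(B)g^{-1}=P(gB)$ for the dual action of $\GL_2(\Q_2)$, so $\mu$ is invariant under $\GL_2(\Z_2)$. Its image on $\PP^1(\Q_2)$ is therefore the unique invariant probability measure. In particular the coordinate axes have measure zero, and the sets
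\[
B_j=\{(s,t):\ st\neq0,\ \operatorname{ord}_2(s/t)=j\}\qquad(j\in\Z)
\]
have measure $\mu(B_j)=2^{-|j|}/3$. The element $a$ shifts the index $j$ by one. Hence
\[
|\langle a\xi,\xi\rangle|
=\Big|\sum_j\langle aP(B_j)\xi,\,P(aB_j)\xi\rangle\Big|
\leq\sum_j\sqrt{\mu(B_j)\mu(B_{j+1})}
=\frac23\sum_{j\geq0}2^{-j-1/2}=\frac{2\sqrt2}{3}.\qedhere
\]
\end{proof}

Under the hypotheses of Theorem \ref{thm:gap}, the indicator functions of two points $x,y\in\XX$ satisfy
\[
\langle T^r1_x,1_y\rangle\geq\pi(x)\pi(y)-\Big(\frac{2\sqrt2}{3}\Big)^r\sqrt{\pi(x)\pi(y)} .
\]
By \eqref{eq:mass}, the right-hand side is positive for some $r\leq c_3\log(2d)$ independent of $x$ and $y$. For this $r$ we have
\begin{equation}
\label{eq:cover}
G=\Lambda\,(KaK)^r .
\end{equation}

\section{Connecting the fibrations}
\label{s:proof}

For $\rho=13$, the lattice $M_2$ may contain only one hyperbolic plane, and Theorem \ref{thm:gap} does not apply. We deal with this by passing to an overlattice.

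\begin{Proposition}
\label{prop:diam}
Let $M$ be any admissible lattice, and let $d=|A_M|$. Then every point of $\XX$ is reached from $M$ by passing to a neighbor at most $C\log(2d)$ times.
\end{Proposition}

\begin{proof}
For $g\in G$, let $|g|\leq\infty$ be the least number of factors $a^{\pm1}$ needed to write $g$ as a product of such factors and elements of $K$. By \eqref{eq:hecke}, we have to show that every coset in $\Lambda\backslash G$ contains an element $g$ with $|g|\leq C\log(2d)$.

Recall that $M_2=\langle e,f\rangle\oplus M'$. Choose a maximal even overlattice $\widehat M'$ of $M'$ in $V'=M'\otimes\Q_2$. Then $2^j\widehat M'\subset M'$ for some $j\leq\log_2d$. Let $\widehat M\supset M$ be the lattice with completion $\langle e,f\rangle\oplus\widehat M'$ at $2$ and $M_p$ at odd $p$.

The space $V'$ has dimension at least $9$, so it is isotropic, and the maximal lattice $\widehat M'$ has a summand $U$. Thus $\widehat M$ satisfies the hypotheses of Theorem \ref{thm:gap}. It has the same groups $\Lambda$ and $G$ as $M$, and $|A_{\widehat M}|\leq d$. By \eqref{eq:cover} for $\widehat M$, every coset in $\Lambda\backslash G$ contains an element $g$ with
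\begin{equation}
\label{eq:small}
2^rg\widehat M_2\subset\widehat M_2,\qquad r\leq c_3\log(2d).
\end{equation}

Write $\widehat M_2$ as a sum of $s\leq10$ hyperbolic planes and an anisotropic lattice. By the Cartan decomposition for maximal lattices \cite[\S9]{Satake}, the double coset $O(\widehat M_2)\,g\,O(\widehat M_2)$ contains an element acting as $\operatorname{diag}(2^{-m_i},2^{m_i})$ on the $i$-th plane and trivially on the anisotropic part. By \eqref{eq:small}, $|m_i|\leq r$. The planes are permuted by $O(\widehat M_2)$, so
\begin{equation}
\label{eq:cartan}
g=k_0\,a^{m_1}k_1\cdots a^{m_s}k_s,\qquad k_i\in O(\widehat M_2).
\end{equation}

It remains to bound $|k_i|$. Consider the compact symmetric set
\[
S=\{E(e,x),\,E(f,x):\ x\in\widehat M'\}\ \cup\ O(\Z_2e+\Z_2f)\ \cup\ \{a^{\pm1}\}.
\]
We claim that $S$ generates $G$. By conjugation with powers of $a$, the group $\langle S\rangle$ contains $E(e,x)$ and $E(f,x)$ for all $x\in V'$. These transformations move any isotropic vector $\lambda e+\nu f+y$, with $y\in V'$, into $\Q_2e$. Indeed, a suitable $E(e,x)$ makes $\lambda$ non-zero, and then $E(f,-y/\lambda)$ does it. So $\langle S\rangle$ contains all Eichler transformations, and these generate $O'(V_2)$ \cite[Ch.~II]{Dieu}. The remaining elements of $S$ generate $G/O'(V_2)$, since $\theta(a)=2$. This proves the claim.

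By Baire's theorem some power of $S$ has an interior point. Hence the compact group $O(\widehat M_2)$ lies in a power $S^{c_4}$. The exponent depends only on the isometry class of $\widehat M'$. There are finitely many quadratic spaces over $\Q_2$ of dimension at most $18$, and each has one maximal lattice up to isometry \cite[91:2]{OM}. So $c_4$ can be taken to be absolute.

For $x\in\widehat M'$ we have
\[
E(e,x)=a^jE(e,2^jx)a^{-j},\qquad E(f,x)=a^{-j}E(f,2^jx)a^j,
\]
and the middle factors lie in $K$. Every element of $S$ thus has length at most $2j+1$. Now \eqref{eq:cartan} gives
\[
|g|\leq 10r+11c_4(2j+1)\leq C\log(2d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The frame $M=M_F$ is admissible by Proposition \ref{prop:local}. By Lemma \ref{lem:witt} and Proposition \ref{prop:approx}(i), the marked frame $M_{F'}$ is a point of $\XX$. Proposition \ref{prop:diam} gives a chain of at most $C\log(2d)$ neighbors leading from $M_F$ to $M_{F'}$.

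By Lemma \ref{lem:step}, this chain comes from classes $F=F_0,F_1,\dots,F_r$ in $\FF$ with $F_i\cdot F_{i+1}=2$. By Lemma \ref{lem:marked} and \eqref{eq:aut}, we have $F_r^\flat=\alpha^*F'$ for an automorphism $\alpha$. Replace each $F_i$ by $F_i^\flat$ and omit consecutive repetitions. By Lemma \ref{lem:nef}, the resulting chain has the required properties.
\end{proof}

\begin{Remark}
The proof identifies $\XX$ with $\Gamma\backslash\FF$. For $\rho\geq14$, Proposition \ref{prop:local} and Theorem \ref{thm:gap} therefore show that the neighbor graphs on $\Gamma\backslash\FF$ form a family of expanders, as $X$ runs through all these surfaces in all characteristics. In particular, $O(\log 2d)$ random steps produce a marked frame whose distribution is close to $\pi$.
\end{Remark}

\begin{Remark}
\label{rem:log}
An isotropic class with intersection number $2$ against $F$ has the form $2F^*+v-(v^2/4)F$ with $v\in M$. For $x\in M$, the transformation $E(F,x)\in\Gamma$ replaces $v$ by $v+2x$. So each fibration has at most $2^{20}$ jacobian $2$-neighbors up to automorphism. If $X$ has $h$ jacobian fibrations up to automorphism, some of them thus require at least $(\log_2h)/20-1$ steps. For the supersingular surface of Artin invariant $1$ in characteristic $p$, we have $d=p^2$, and by the mass formula the number of frames grows like a positive power of $p$. Hence the order $\log d$ in Theorem \ref{thm} is optimal.
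\end{Remark}

\section{Picard number at most 12}
\label{s:sharp}

Below Picard number $13$, the form on a frame may vanish identically modulo a prime. Two such primes give an invariant which no step of small degree can change.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose distinct primes $p_1,p_2>\max(D,3)$ and put $m=p_1p_2$. Root lattices are taken negative definite. The lattices
\[
(E_8\oplus A_2)(m)\qquad\text{and}\qquad(U^2\oplus E_6)(m)
\]
have opposite discriminant forms. At $3$, this holds because $A_2$ and $E_6$ do. At $p_i$, it holds because the two unscaled lattices both have rank $10$ and determinant $3$. Hence they glue to an even unimodular lattice of signature $(2,18)$.

Let $M_0\subset E_8\oplus A_2$ be spanned by $\rho-2$ of the simple roots, and let $M=M_0(m)$. Then $N=U\oplus M$ embeds primitively into the K3 lattice. By the surjectivity of the period map, a very general period in $N^\perp$ gives a K3 surface $X$ with $\NS(X)=N$. The only Hodge isometries of its transcendental lattice are $\pm1$. So every automorphism of $X$ acts on $A_N$ as $\pm1$.

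The radical of $N/p_iN$ is $M/p_iM$, and the quotient by it is a hyperbolic plane $H_i$ over $\F_{p_i}$. This plane has two isotropic lines. They are spanned by the standard basis vectors $e,f$ of $U$, which we take of positive degree. Suppose that an isotropic $x\in N$ has non-zero image in both $H_1$ and $H_2$. Put $\varepsilon_i(x)=1$ if its image in $H_i$ lies on the line of $e$, and $\varepsilon_i(x)=-1$ otherwise. Define
\[
\varepsilon(x)=\varepsilon_1(x)\,\varepsilon_2(x).
\]

Let $x,y$ be isotropic with $0<x\cdot y\leq D$. Then $x\cdot y$ is prime to $m$, so $x$ and $y$ span different isotropic lines in each $H_i$. Thus $\varepsilon(x)$ and $\varepsilon(y)$ are defined and equal.

Next let $g\in O(N)$ act on $A_N$ as $\delta=\pm1$. The radical of $N/p_iN$ is canonically isomorphic to the $p_i$-torsion of $A_N$. So $g$ acts on $H_i$ with determinant $\delta^{\rho-2}\det g$, which does not depend on $i$. An isometry of $H_i$ interchanges the isotropic lines exactly when its determinant is $-1$. Hence $g$ preserves $\varepsilon$. This applies to the Weyl group and to $\operatorname{Aut}(X)$.

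Finally, let $v\in M$ be a root of $M_0$, so that $v^2=-2m$. The class
\[
x=p_2e+p_1f+v
\]
is isotropic and lies in $\FF$. We have $\varepsilon(e)=1$ and $\varepsilon(x)=-1$. So $F=e^\flat$ and $F'=x^\flat$ are as required.
\end{proof}

\begin{Remark}
By Bertrand's postulate we may take $p_1,p_2=O(D)$, so that $d=O(D^{20})$. For $\rho\leq12$, the necessary degree can therefore grow like a positive power of the discriminant.
\end{Remark}

\section{Supersingular K3 surfaces in characteristic 2}
\label{s:two}

We return to the surfaces excluded from Theorem \ref{thm}. By Rudakov and Shafarevich \cite{RS}, for Artin invariant $\sigma$ the lattice $N$ is the unique even lattice of signature $(1,21)$ with $A_N\cong(\Z/2\Z)^{2\sigma}$ and $x^2\in\Z$ for all $x\in N^\vee$. For $\sigma=10$ there is no jacobian fibration, since $M(1/2)$ would be even, unimodular and definite of rank $20$.

\begin{Proposition}
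Let $X$ be a supersingular K3 surface in characteristic~$2$.
\begin{enumerate}[(i)]
\item If $\sigma\leq8$, then starting from any jacobian fibration, one reaches a fibration with any prescribed marked frame by $2$-neighbor steps through jacobian fibrations.
\item If $\sigma=9$, then a $2$-neighbor step between jacobian fibrations never changes the isometry class of the frame, although there are $18$ such classes. In particular, the conclusion of Theorem \ref{thm} fails.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) A frame $M$ is unimodular at the odd primes. At $2$ it has an even unimodular summand of rank $20-2\sigma\geq4$, hence a summand $U$. So $M$ is admissible, and the proof of Theorem \ref{thm} applies, except for the appeal to \eqref{eq:aut}.

(ii) By the above characterization, $N\cong U\oplus L^\vee(2)$ for every lattice $L$ in the genus of $D_{20}$. The frames of $X$ lie in one genus, so they are exactly these lattices $L^\vee(2)$. There are $18$ of them by \cite{ES}.

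Let $F$ have frame $M=L^\vee(2)$, and let $F'\in\FF$ satisfy $F\cdot F'=2$. Write $F'=2F^*+v+cF$ with $v\in M$ and $c\in\Z$, so that $v^2=-4c$. The elements of $L^\vee\setminus L$ have odd square in $L^\vee$, hence square $2\bmod4$ in $M$. Therefore $v\in L$, which gives $v\cdot M\subset2\Z$. Now $x\mapsto x-(x\cdot v/2)F$ embeds $M$ into $M_{F'}$. The discriminants agree, so $M\cong M_{F'}$.
\end{proof}

For $\sigma=1$, Elkies and Sch\"utt show that the frame determines the fibration up to isomorphism \cite{ES}. So (i) gives the full conclusion of Theorem \ref{thm} for their surface.

\begin{thebibliography}{99}

\bibitem{BL} D.~Bragg, M.~Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

\bibitem{BE} S.~Brandhorst, N.~D.~Elkies, \emph{Equations for a K3 Lehmer map}, arXiv:2103.15101.

\bibitem{BKW} A.~P.~Braun, Y.~Kimura, T.~Watari, \emph{On the classification of elliptic fibrations modulo isomorphism on K3 surfaces with large Picard number}, arXiv:1312.4421.

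\bibitem{Ch} G.~Chenevier, \emph{Statistics for Kneser $p$-neighbors}, arXiv:2104.06846.

\bibitem{Dieu} J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

\bibitem{EK} N.~D.~Elkies, A.~Kumar, \emph{K3 surfaces and equations for Hilbert modular surfaces}, Algebra Number Theory 8 (2014), 2297--2411.

\bibitem{ES} N.~D.~Elkies, M.~Sch\"utt, \emph{Genus 1 fibrations on the supersingular K3 surface in characteristic 2 with Artin invariant 1}, Asian J. Math. 19 (2015).

\bibitem{FV} D.~Festi, D.~C.~Veniani, \emph{Counting elliptic fibrations on K3 surfaces}, arXiv:2102.09411.

\bibitem{HM} R.~Howe, C.~C.~Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.

\bibitem{HT} R.~Howe, E.-C.~Tan, \emph{Non-abelian harmonic analysis}, Springer, 1992.

\bibitem{Kneser} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957), 241--250.

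\bibitem{Kumar} A.~Kumar, \emph{Elliptic fibrations on a generic Jacobian Kummer surface}, arXiv:1105.1715.

\bibitem{KS} M.~Kuwata, T.~Shioda, \emph{Elliptic parameters and defining equations for elliptic fibrations on a Kummer surface}, Adv. Stud. Pure Math. 50 (2008), 177--215.

\bibitem{LM} M.~Lieblich, D.~Maulik, \emph{A note on the cone conjecture for K3 surfaces in positive characteristic}, arXiv:1102.3377.

\bibitem{MM} T.~Matsusaka, D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964), 668--684.

\bibitem{Nishi} K.~Nishiyama, \emph{The Jacobian fibrations on some K3 surfaces and their Mordell--Weil groups}, Japan. J. Math. 22 (1996), 293--347.

\bibitem{Ogus} A.~Ogus, \emph{A crystalline Torelli theorem for supersingular K3 surfaces}, in: Arithmetic and Geometry II, Progr. Math. 36 (1983), 361--394.

\bibitem{Oh} H.~Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002), 133--192.

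\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{PSS} I.~I.~Piatetski-Shapiro, I.~R.~Shafarevich, \emph{A Torelli theorem for algebraic surfaces of type K3}, Math. USSR Izv. 5 (1971), 547--588.

\bibitem{RS} A.~N.~Rudakov, I.~R.~Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. 22 (1983), 1476--1533.

\bibitem{Satake} I.~Satake, \emph{Theory of spherical functions on reductive algebraic groups over $\mathfrak p$-adic fields}, Publ. Math. IH\'ES 18 (1963), 5--69.

\bibitem{Sen} T.~Sengupta, \emph{Elliptic fibrations on supersingular K3 surface with Artin invariant 1 in characteristic 3}, arXiv:1204.6478.

\bibitem{Zou} H.~Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

\end{document}
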